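\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\credit}{\mathrm{cr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hG}{\hat G}

\title{A Short Proof of a Better-Than-$5/4$-Approximation\\ for Two-Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hommelsheim, Lindermayr, and Liu [SODA 2026] proved that the 2-Edge-Connected
Spanning Subgraph Problem has a deterministic $(5/4-\eta)$-approximation for some
$\eta\ge 10^{-6}$. They use two algorithms, one for 2-edge covers with few
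$4$-cycles and one for covers with many, and each needs a long case analysis.

We give a short proof with a single algorithm and $\eta=10^{-5}$. Apart from
textbook graph theory, it uses only the fact that a minimum triangle-free 2-edge
cover can be computed in polynomial time. A counting argument shows that the case
of many $4$-cycles does not arise after local search. Bridge covering reduces to
the pigeonhole principle, and gluing is organized around an equivalence relation
on the vertices of a short cycle.
\end{abstract}

\section{Introduction}

The 2-Edge-Connected Spanning Subgraph Problem (2ECSS) asks, for a
2-edge-connected (2EC) undirected graph $G$, for a 2EC spanning subgraph with as
few edges as possible. The problem is APX-hard~\cite{Fer98,CL99}. Its
approximation ratio was lowered to $3/2$~\cite{KV94}, $17/12$~\cite{CSS01},
$4/3$~\cite{SV14,HVV19}, $1.326$~\cite{GGJ23}, $1.3+\varepsilon$~\cite{KN23}, and
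$5/4$~\cite{BGG25}. Hommelsheim, Lindermayr, and Liu~\cite{HLL26} were the first
to go below $5/4$, by some $\eta\ge10^{-6}$. We give a much shorter proof of their
theorem, with a slightly larger constant.

\begin{theorem}\label{thm:main}
2ECSS admits a deterministic polynomial-time $(5/4-10^{-5})$-approximation
algorithm.
\end{theorem}

We keep the four steps of~\cite{GGJ23,KN23,BGG25,HLL26}: reduce to structured
graphs, compute a canonical 2-edge cover, cover its bridges, and glue its
components. The proof differs from that of~\cite{HLL26} as follows.
\begin{itemize}
\item \textbf{No second algorithm.} We improve the cover by local search. Comparing
it with an optimal solution along alternating trails shows that its number of
$4$-cycles is then below $\opt/4$ by a constant factor. This replaces the whole
algorithm for many $4$-cycles.
\item \textbf{No loans or colors.} A path of bridges with $b$ inner vertices
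receives $\lfloor b/5\rfloor$ credits. With this rounding, one short argument
covers all bridges.
\item \textbf{No enumeration of segments.} The vertices through which a short cycle
can be entered fall into equivalence classes. We need one argument for three or
more classes and one for two classes.
\item \textbf{Less preprocessing.} We need no reduction for general $3$-vertex cuts
or $4$-vertex cuts. The reduction that we do need is proved in
Appendix~\ref{app:red}.
\end{itemize}

\subsection{Related Work}

Noguchi and Terao~\cite{NT26} recently gave a PTAS for 2-edge covers that have
neither triangles nor $4$-cycles as components. Combined with
\cite[Theorem~2]{HLL26}, it gives the ratio $1.24+\varepsilon$. That route avoids
the algorithm for many $4$-cycles, but it keeps the bridge covering, the gluing,
and the reduction for $3$-vertex cuts of~\cite{HLL26}. Combined with a manuscript
of Jabal Ameli~\cite{Jab26}, which we know only from its description
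in~\cite{NT26}, the PTAS gives $59/48+\varepsilon$. Both ratios are better than
ours. We aim for a short complete proof and use none of these results.

Several ideas below are borrowed. Contractible subgraphs, the treatment of
$2$-vertex cuts, and bridge covering with credits are taken from~\cite{GGJ23}.
Triangle-free covers were introduced to this problem in~\cite{KN23}. From
\cite{GHL24,BGG25} we take the plan of growing one large component inside a
2-connected part of the component graph, sometimes by two cycles at once.
The additive slack in the reduction is from~\cite{BGG25}. Rich vertices, the removal of
separating short cycles, and the extra credit for $4$-cycles are
from~\cite{HLL26}. Alternating trails that avoid short cycles appear in the
analysis of local search for triangle-free 2-matchings~\cite{BGJ26,KN25}. The
argument with successors on a cycle goes back to Chv\'atal and
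Erd\H{o}s~\cite{CE72}.

\subsection{Preliminaries}

We identify a subgraph $H$ with its edge set, so $|H|$ is its number of edges. We
also write 2ECSS for a 2EC spanning subgraph, and $\opt(G)$ or $\opt$ for the
minimum size of one. A cycle of length $k$ is a $\cC_k$. Contracting a vertex set
or subgraph $X$ gives the multigraph $G|X$. Contraction preserves
2-edge-connectivity. If $C$ is a 2EC subgraph and $S$ is a 2ECSS of $G|C$, then
$C\cup S$ is a 2ECSS of $G$.

\begin{fact}\label{fact:count}
Let $\emptyset\ne Z\subsetneq V(G)$, and let $G[Z]$ have $c$ components. Every
2ECSS of $G$ has at least $|Z|+c$ edges with an endpoint in $Z$.
\end{fact}

\begin{proof}
For a component $K$ of $G[Z]$, contracting all vertices outside $K$ turns the
2ECSS into a 2EC graph on $|V(K)|+1$ vertices, which has at least that many edges.
No edge meets two components.
\end{proof}

A \emph{2-edge cover} is a spanning subgraph of minimum degree at least $2$. It is
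\emph{triangle-free} if no component is a triangle. We write $q(H)$ for the number
of components of $H$ that are a $\cC_4$. The following result, which rests on
Hartvigsen's algorithm~\cite{Har24}, is the only one we import.

\begin{proposition}[\cite{KN23}]\label{prop:cover}
Given a simple graph that has a triangle-free 2-edge cover, one can compute such a
cover of minimum size in polynomial time.
\end{proposition}

\section{Overview of the Approach}

Throughout, $\alpha=5/4-10^{-5}$. This section states the main lemmas and derives
Theorem~\ref{thm:main} from them.

\subsection{Reduction to Structured Graphs}

A 2EC subgraph $C$ of $G$ is \emph{contractible} if every 2ECSS of $G$ has at least
$|C|/\alpha$ edges with both endpoints in $V(C)$. A vertex set $X$ is
\emph{$m$-splitting} if $V(G)\setminus X$ can be partitioned into two sets of at
least $m$ vertices each, with no edge between them.

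\begin{definition}[structured]
A graph is \emph{structured} if it is simple and 2-vertex-connected, has at least
$10^8$ vertices, and satisfies the following.
\begin{enumerate}[label=(S\arabic*),nosep]
\item No subgraph with at most $40$ vertices is contractible.
\item No set of at most two vertices is $2$-splitting.
\item No cycle of length at most $7$ has a $32$-splitting vertex set.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
Suppose that a deterministic polynomial-time algorithm finds, in every structured
graph, a 2ECSS with at most $\alpha\cdot\opt-8$ edges. Then 2ECSS has a
deterministic polynomial-time $\alpha$-approximation algorithm.
\end{lemma}

The proof is in Appendix~\ref{app:red}. Outside that appendix, $G=(V,E)$ is
structured and $n=|V|$.

\subsection{Canonical 2-Edge Cover}

A component $C$ of a subgraph is \emph{complex} if it has a bridge. Its
\emph{blocks} are its maximal 2EC subgraphs with at least two vertices.
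Contracting the blocks turns $C$ into a tree $T_C$. A block is \emph{pendant} if
it is a leaf of $T_C$.

For a triangle-free 2-edge cover $H$ let
\[
\Phi(H)=\bigl(82|H|+q(H),\ \text{number of components},\ \text{number of bridges}\bigr).
\]
We call $H$ \emph{locally optimal} if no triangle-free 2-edge cover that differs
from $H$ in at most $1000$ edges has lexicographically smaller $\Phi$. As $\Phi$
takes polynomially many values, local search reaches such a cover in polynomial
time.

\begin{lemma}\label{lem:canonical}
A locally optimal cover $H$ is \emph{canonical}, which means the following.
\begin{enumerate}[label=(C\arabic*),nosep]
\item Every pendant block has at least $5$ edges.
\item No edge of $H$ joins two vertices that both have degree at least $3$ in $H$.
\item Every 2EC component with at most $8$ edges is a cycle.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:squares}
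A locally optimal cover $H$ satisfies $q(H)\le 82\,(\opt-4q(H)+2)$.
\end{lemma}

We prove these lemmas in Appendix~\ref{app:can} and Section~\ref{sec:squares},
respectively.

\subsection{Credit Scheme, Bridge Covering, and Gluing}

A \emph{partial solution} is a spanning subgraph $H$ without vertices of degree
one and without triangle components, in which every isolated vertex has neighbors
in $G$ on two disjoint $5$-cycles of $H$. Isolated vertices are called
\emph{rich}. A component is \emph{small} if it is a $\cC_k$ with $4\le k\le8$.
Every other 2EC component, including a rich vertex, is \emph{large}.

Let $C$ be a complex component. Its \emph{anchors} are its blocks and its vertices
of degree at least $3$ outside the blocks. All leaves of $T_C$ are blocks, so
deleting the anchors from $T_C$ leaves paths of vertices of degree $2$. These paths
are the \emph{chains} of $C$. A \emph{$b$-dumbbell} is a component formed by two
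$\cC_5$'s and a path with $b$ inner vertices between them.

\begin{definition}[credit scheme]
Components receive credits as follows.
\begin{itemize}[nosep]
\item A small component $\cC_k$ receives $(k+1)/5$.
\item A large component receives $2$.
\item A complex component receives $1$ for itself, $1$ for each anchor, and
$\lfloor b/5\rfloor$ for each chain with $b$ vertices. As the only exception, the
chain of a $5$-dumbbell receives $1/2$.
\end{itemize}
We write $\credit(\cdot)$ for the total credit and set $\cost(H)=|H|+\credit(H)$.
\end{definition}

\begin{lemma}\label{lem:bridges}
From a canonical cover $H$ one can compute in polynomial time a bridgeless partial
solution of cost at most $\frac{41}{33}|H|+\frac1{33}q(H)$.
\end{lemma}

\begin{lemma}\label{lem:gluing}
From a bridgeless partial solution $H$ one can compute in polynomial time a 2ECSS
with at most $\cost(H)+30$ edges.
\end{lemma}

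These are proved in Sections~\ref{sec:bridges} and~\ref{sec:gluing}. All paths and
cycles used there can be found by standard disjoint-path computations, so we only
argue that they exist.

\subsection{Proof of Theorem~\ref{thm:main}}

Compute a minimum triangle-free 2-edge cover $H_0$ by
Proposition~\ref{prop:cover}. Every 2ECSS is such a cover, so $|H_0|\le\opt$. Also
$q(H_0)\le n/4\le\opt/4$. Run local search from $H_0$ to obtain a locally optimal
cover $H$, and put $\Delta=\opt/4-q(H)$.

The first entry of $\Phi$ has not increased, so $|H|\le\opt+\Delta/82$.
Lemma~\ref{lem:squares} says that $\opt/4-\Delta\le82(4\Delta+2)$, so
$\Delta\ge\opt/1316-1/2$. By Lemmas~\ref{lem:canonical}, \ref{lem:bridges},
and~\ref{lem:gluing} we obtain a 2ECSS of size at most
\[
\frac{41}{33}\Bigl(\opt+\frac{\Delta}{82}\Bigr)+\frac1{33}\Bigl(\frac{\opt}4-\Delta\Bigr)+30
=\frac54\opt-\frac{\Delta}{66}+30
\le\Bigl(\frac54-\frac1{86856}\Bigr)\opt+31 .
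\]
Since $\opt\ge10^8$, this is at most $\alpha\cdot\opt-8$. Lemma~\ref{lem:red} now
gives the theorem. \qed

\subsection{Conclusion}

We have not optimized the constants, and the exponent of the running time is very
large. The calculation above still works if $|H_0|\le(1+10^{-7})\opt$. Hence
Hartvigsen's algorithm can be replaced by the simpler PTAS for triangle-free
2-matchings~\cite{BGJ26,KN25}, using the conversion to covers in~\cite{KN23}.

\section{The Number of $\cC_4$'s (Proof of Lemma~\ref{lem:squares})}\label{sec:squares}

Call the $\cC_4$ components of $H$ \emph{squares}. Let $q=q(H)$, let $M$ be the set
of edges of the squares, and let $U$ be the set of their vertices. We may assume
$q\ge2$, since $\opt\ge4q$.

\paragraph{A Hamiltonian cycle on $U$.}
An optimal solution has an ear decomposition, starting from a single vertex, with
$\opt-n+1$ ears. The starting vertex and the interiors of the ears partition $V$
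into at most $\opt-n+2$ paths. Deleting the $n-4q$ vertices outside $U$ leaves at
most $\opt-4q+2$ paths. Join them into a Hamiltonian cycle $F$ of the complete
graph on $U$. Call an edge of $F$ \emph{virtual} if it is not in $G$. There are at
most $\opt-4q+2$ virtual edges.

\paragraph{Alternating trails.}
The vertices of a square $Q$ cut $F$ into four paths, the \emph{arcs} of $Q$.
Replacing each arc by an edge gives a $4$-cycle $Q^*$ on $V(Q)$. Either $Q^*=Q$,
or $Q^*$ consists of the two diagonals and two opposite edges of $Q$. At each
$v\in V(Q)$ we pair the two edges of $F$ with the two edges of $Q$:
\begin{itemize}[nosep]
\item The first edge of an arc from $v$ to a neighbor $v'$ of $v$ on $Q$ is paired
with $vv'$.
\item The first edge of an arc from $v$ to the opposite vertex is paired with the
edge of $Q\setminus Q^*$ at $v$.
\end{itemize}
An edge of $M\cap F$ is paired with itself at both ends. So the pairing decomposes
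$M\triangle F$ into closed trails that alternate between $M$ and $F$. Discard the
trails that stay within the vertex set of one square.

\begin{claim}\label{claim:short}
Let $W$ be a remaining closed trail, or a subtrail of one that starts and ends with
an edge of $M$. If $W$ has no virtual edge, then every cycle of length at most $4$
in $M\triangle W$ is a square with no edge in $W$.
\end{claim}

\begin{proof}
With every edge of $F$, the trail $W$ contains both edges paired with it. Suppose
that $Z\subseteq M\triangle W$ is a cycle of length at most $4$ with
$Z\not\subseteq M$. As $F$ is a cycle of length at least $8$, $Z$ has an edge
outside $F$, which lies in some square $Q$. If $Z$ also had an edge of another
square, then $H\triangle Z$ would merge the two squares into a $\cC_8$, against
local optimality. So $Z$ consists of edges of $Q$ and at least one arc of $Q$ made
of edges of $W\cap F$.

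If $Z$ uses such an arc between neighbors $v,v'$ on $Q$, then $vv'\in W$ and so
$vv'\notin Z$. If it uses one between opposite vertices, then both edges of
$Q\setminus Q^*$ are in $W$ and so not in $Z$. Hence replacing the arcs of $Z$ by
edges gives a simple cycle contained in $Q$ or in $Q^*$. This cycle has four
vertices, so each arc of $Z$ is a single edge, and thus a diagonal. Then $Z=Q^*$
and $W$ contains both diagonals. But the diagonals and $Q\setminus Q^*$ form one
of the discarded trails, a contradiction.
\end{proof}

\paragraph{Counting.}
Say that $W$ \emph{meets} a square if it contains an edge of that square. Let $W$
be as in the claim, with no virtual edge.

Suppose that $W$ meets at least $83$ squares. Pass to a subtrail that starts and
ends in $M$ and meets exactly $83$ squares. It has fewer than $700$ edges. Now
$H\triangle W$ has $|H|-1$ edges, and the $83$ squares have turned into cycles of
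length at least $5$ and one path, possibly a single vertex. Add two edges of $G$
to restore degree $2$ at the ends of this path. If the first of them closes the
path into a cycle, let the second be any edge leaving that cycle. The result is a
triangle-free 2-edge cover with $|H|+1$ edges and at most $q-83$ squares. This
contradicts local optimality, so $W$ meets at most $82$ squares.

If $W$ is a whole closed trail, then $H\triangle W$ is a triangle-free 2-edge cover
with $|H|$ edges and fewer squares, again a contradiction. So every remaining
trail has a virtual edge. Deleting the virtual edges cuts these trails into at
most $\opt-4q+2$ subtrails, each meeting at most $82$ squares. Every square $Q$ is
met by one of them, because some edge of $F$ leaves $V(Q)$ and is paired with an
edge of $Q$. Thus $q\le82(\opt-4q+2)$. \qed

\section{Bridge Covering (Proof of Lemma~\ref{lem:bridges})}\label{sec:bridges}

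We first bound the initial cost and then remove the bridges at no further cost.

\begin{lemma}\label{lem:initial}
Let $H$ be canonical. Deleting both bridges of every $1$-dumbbell gives a partial
solution of cost at most $\frac{41}{33}|H|+\frac1{33}q(H)$.
\end{lemma}

\begin{proof}
A $1$-dumbbell has $12$ edges. It turns into two $\cC_5$'s and a rich vertex, of
total cost $72/5\le12\cdot\frac{41}{33}$. A $\cC_4$ costs
$5=4\cdot\frac{41}{33}+\frac1{33}$. It remains to show
$33\,\credit(C)\le8|C|$ for all other components $C$. This is immediate for
$\cC_5,\dots,\cC_8$ and for $5$-dumbbells, which have $16$ edges and credit $7/2$.
It holds for large components because they have at least $9$ edges by (C3).

Let $C$ be any other complex component, with $\ell$ pendant blocks, $i$ other
blocks, and $N$ anchors. Then $N\le2\ell-2+i$. By (C2) no bridge joins two anchors,
so there are $N-1$ chains. A chain with $b$ vertices is incident to $b+1$ bridges.
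The number $8(b+1)-33\lfloor b/5\rfloor$ is at least $15$, and it is at least $22$
unless $b\in\{1,5\}$. Using (C1),
\[
8|C|-33\,\credit(C)\ \ge\ 8(5\ell+3i)+15(N-1)-33(N+1)\ \ge\ 4\ell+6i-12 .
\]
This is nonnegative unless $\ell=2$ and $i=0$, where it is $-4$. In that case $C$
consists of two blocks and one chain. A block with $5$ edges is a $\cC_5$ by (C2),
and $C$ is not a $1$- or $5$-dumbbell. So a block has at least $6$ edges or
$b\notin\{1,5\}$, and either adds at least $7$ to the bound.
\end{proof}

\begin{lemma}\label{lem:bridgestep}
A partial solution $H$ with a bridge can be turned into one with fewer bridges and
no larger cost.
\end{lemma}

\begin{proof}
Let $C$ be a complex component and $v_0$ a pendant block of $C$. Walk along $T_C$
through $v_0,v_1,v_2,\dots$ and stop at the first $k\ge1$ such that $v_k$ is an
anchor or $k=5$. The nodes of $T_C$ other than $v_0,\dots,v_{k-1}$ are \emph{far}.
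In $G-E(H)$, contract each block of $C$ and each other component of $H$. A
\emph{link} is a path in this graph between two nodes of $T_C$ with no inner node
in $T_C$.

\emph{Finding a cycle.} If a link joins $v_0$ to a far node, add it to $H$.
Otherwise let
\[
I=\{i\ge2: v_i\text{ is linked to }v_0\},\qquad
J=\{j\le k-2: v_j\text{ is linked to a far node}\}.
\]
In $G$, the block $v_0$ is separated from the far nodes by the other end of its
bridge together with the vertices $v_i$, $i\in I$. Both sides keep at least two
vertices, since the far nodes include a block. So $|I|\ge2$ by (S2), and in
particular $k\ge4$. The set $\{v_{k-1}\}\cup\{v_j:j\in J\}$ also separates $v_0$
from the far nodes, so $|J|\ge2$.

Since $I\subseteq\{2,3,4\}$ and $J\subseteq\{1,2,3\}$, there is a $j\in J$ with
$j+1\in I$. Take a link from $v_0$ to $v_{j+1}$ and a link from $v_j$ to a far
node. They have no common inner node, as $v_0$ is not linked to a far node. Add
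both links and delete the edge $v_jv_{j+1}$.

In both cases $v_0,\dots,v_k$ now lie in one new block, or in a 2EC component, and
no bridge has been created.

\emph{Paying for it.} Ignore the exception for $5$-dumbbells for the moment. A link
with $m$ inner nodes has $m+1$ edges. It merges $m$ components into $C$, and each
of them releases at least one credit. So in both cases one edge remains to be paid
for. The new block takes over the credit of $v_0$. If the merged component is 2EC,
this credit and the credit of $C$ make up the required $2$. No other anchor is
created, and every remaining chain is part of an old chain, so the chains need no
additional credit. Finally, the new block absorbs either the anchor $v_k$ or five
vertices at the end of a chain. This releases the missing credit.

Now consider the exception. If a link passes through a $5$-dumbbell, the new block
absorbs one of its blocks or a vertex of its chain. The former releases an extra
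credit, and after the latter the rest of the chain needs no credit. Either makes up
for the missing $1/2$. If $C$ itself is a $5$-dumbbell, we are short by $1/2$ only
if its far $\cC_5$ is not absorbed. That $\cC_5$ is then joined to the new block by
a single bridge, which we delete. This saves one edge and raises the credit of the
$\cC_5$ from $1$ to $6/5$, a gain of $4/5$.

Only bridges have been deleted, so the result is a partial solution.
\end{proof}

Lemma~\ref{lem:bridges} follows from Lemma~\ref{lem:initial} and repeated use of
Lemma~\ref{lem:bridgestep}.

\section{Gluing (Proof of Lemma~\ref{lem:gluing})}\label{sec:gluing}

Let $H$ be bridgeless. The \emph{component graph} $\hG$ arises from $G$ by
contracting every component of $H$ and deleting loops. It is 2EC, so it decomposes
into maximal 2-connected subgraphs, called \emph{segments}. Here two nodes joined
by at least two parallel edges count as 2-connected.

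We grow one component $L$, which always holds $2$ credits. The \emph{weight} of any
other component $C$ is $w(C)=5(\credit(C)-1)$. Thus a small $\cC_k$ has weight
$k-4$, and a large component has weight $5$. Suppose that we add to $H$ a cycle of
$\hG$ through $L$ and $m$ other components, of total weight $w$. This adds $m+1$
edges and changes the cost by $1-w/5$. If the cycle enters and leaves a small
component at the two ends of one of its edges, we say that it \emph{shortcuts} the
component. We can then delete that edge, which lowers the cost by $1$.

To begin, choose as $L$ any component with at least four vertices and raise its
credit to $2$. Add arbitrary cycles through $L$ until $L$ has at least $32$
vertices. This increases the cost by at most $1+28$.

We \emph{make progress} if we merge two or more components into one large
component without increasing the cost. To prove Lemma~\ref{lem:gluing}, it suffices
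to show that we can make progress whenever $H$ is disconnected. Gluing never
creates a small component or a rich vertex. So the condition on rich vertices in a
partial solution has the following consequence at all times.
\begin{enumerate}[label=(R),nosep]
\item If $Q\neq L$ is a small component with at least $6$ vertices, then every rich
vertex lies in a component of $G-V(Q)$ with at least $11$ vertices.
\end{enumerate}

\subsection{Ports}

Let $B$ be a segment and $Q$ a small component in $B$. A \emph{port} of $Q$ is a
vertex of $Q$ incident to an edge of $B$. If $B$ contains another component with at
least two vertices, then $Q$ has at least three ports by (S2), since the ports
separate the rest of $Q$ from that component.

Fix a root node $r\ne Q$ of $B$. Two distinct ports are \emph{independent} if some
cycle of $B$ through $r$ enters $Q$ at one and leaves at the other. Otherwise they
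are \emph{equivalent}, and every port is equivalent to itself. The next lemma uses
only that $B$ is 2-connected.

\begin{lemma}\label{lem:ports}
Suppose that $Q$ has at least three ports.
\begin{enumerate}[label=(\roman*),nosep]
\item Equivalence of ports is an equivalence relation with at least two classes.
\item A port forms a class by itself if it has an edge to $r$, or if some cycle
through $r$ both enters and leaves $Q$ there.
\item If $Q$ is a $\cC_4$, then some cycle through $r$ shortcuts $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cycle through $r$ and $Q$, with edges $e,f$ at $Q$, and let $g$ be another
edge of $B$ at $Q$. Extend $g$ by a path in the connected graph $B-Q$ until it
first meets the cycle. This gives a cycle through $r$ that uses $g$ and one of
$e,f$. Hence, if $x$ and $y$ are independent, every third port is independent of
one of them, which is transitivity. If $e$ and $f$ are at the same port, it also
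follows that this port is independent of all others. Some cycle through $r$ and $Q$
exists, so (i) holds. A port with an edge to $r$ is independent of all others
because $B-Q$ is connected, which completes (ii). For (iii), three or four vertices
of a $\cC_4$ induce a connected subgraph, so two adjacent ports lie in different
classes.
\end{proof}

From now on, assume that $H$ is disconnected and that we cannot make progress. Let
$B$ be a segment containing $L$, with root $L$. Every cycle of $B$ through $L$ has
weight at most $4$ and shortcuts nothing. Since every node of $B$ lies on such a
cycle, all components of $B$ other than $L$ are cycles of length $5$ to $8$. Ports
that are adjacent on such a cycle are equivalent.

\subsection{Three or More Classes}

\begin{lemma}\label{lem:three}
Every component $Q\ne L$ of $B$ has exactly two classes of ports.
\end{lemma}

\begin{proof}
Suppose that $Q$ has at least three classes. Divide $Q$ into \emph{runs}, the
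maximal paths of ports, and \emph{gaps}, the maximal paths of other vertices. Each
run lies within one class. So there are at least three runs and three gaps,
$|Q|\ge6$, and each gap has at most three vertices.

If $|Q|\le7$, there are exactly three runs, and they lie in different classes. If
$|Q|=8$, then $w(Q)=4$, so no cycle through $L$ and $Q$ contains a third component.
All edges of $B$ at $Q$ then go to $L$, and every port is a class by itself. In
both cases, ports in different runs are independent.

A \emph{region} is a component of $G-V(Q)$ that does not contain $L$. It is a union
of components of $H$. A vertex of a gap has neighbors only in $Q$ and in regions.
By (R), every region has at least four vertices, so by (S2) it has at least three
neighbors on $Q$. For an orientation of $Q$, call the first vertex of each gap a
\emph{head}. We use two observations.

\medskip\noindent
\textbf{(a)} \emph{For either orientation, two heads are not adjacent in $G$ and
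are not adjacent to a common region.}

Otherwise, let $x^+,y^+$ be such heads, and let $x,y$ be the ports preceding them.
Add a cycle through $L$ that enters $Q$ at $x$ and leaves at $y$. Add the edge
$x^+y^+$, or a path of $\hG$ from $x^+$ to $y^+$ through the region. Delete $xx^+$
and $yy^+$. The cycle now runs from $x$ backwards to $y^+$, crosses to $x^+$, and
runs forwards to $y$, so it visits all of $Q$. We have added, net, one edge per
component merged into $L$, which is progress.

\medskip\noindent
\textbf{(b)} \emph{Let $Z$ consist of the one or two end vertices of a gap, and let
$R$ be a region adjacent to $Z$. Let $B'$ be the segment containing the edges
between $Q$ and $R$. Then every $D\ne Q$ in $B'$ satisfies $1\le w(D)\le4-w(Q)$.}

The region $R$ also has a neighbor in $V(Q)\setminus Z$. In $B'$, split $Q$ into two
nodes $Z$ and $V(Q)\setminus Z$, and join both to a new root. The resulting graph
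is 2-connected, so it has a cycle through the root and $D$. If $D$ is a $\cC_4$, we
choose this cycle to shortcut $D$, by Lemma~\ref{lem:ports}. We obtain a path
through $D$ from some $s\in Z$ to some $s'\in V(Q)\setminus Z$, with inner nodes in
$B'-Q$.

Add this path to $H$, together with a cycle through $L$ that uses the two ports
bounding the gap. If $s'$ is outside the gap, delete an edge of $Q$ between $s$ and
one of these ports. The gap and the path then form an ear. Otherwise $s'$ is the
middle vertex of the gap, and we delete $ss'$, which the path replaces. If $m$
components are merged into $L$, we have added $m+1$ edges net, just as for a single
cycle. So we make progress if $D$ is a $\cC_4$ or if $w(Q)+w(D)\ge5$. This
proves~(b).

\medskip\noindent
\textbf{Case 1: $|Q|=8$.}
Let $Z$ be the set of the end vertices of all gaps. By (b), $Z$ has no neighbor
outside $Q$. The gaps have sizes $(1,1,1,1)$, $(1,1,3)$, or $(1,2,2)$. By (a), a
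gap of size one is an isolated vertex of $G[Z]$. So Fact~\ref{fact:count} shows
that every 2ECSS has at least $8$, $7$, or $7$ edges inside $V(Q)$, respectively.
As $8\le7\alpha$, the cycle $Q$ is contractible, contradicting (S1).

\medskip\noindent
\textbf{Case 2: $|Q|\le7$.}
Let $s_1,s_2,s_3$ be the heads for one orientation, and let $R_i$ be the vertex set
of all regions adjacent to $s_i$. By (a), the sets $R_i\cup\{s_i\}$ are disjoint
and have no edges between them. Let $y_i$ be the least number of edges that a 2ECSS
of $G$ has with an endpoint in $R_i\cup\{s_i\}$. Let
$a_i=\opt\bigl(G[R_i\cup V(Q)]\,|\,Q\bigr)$ be the least number of edges needed to
attach $R_i$ to $Q$. Then $y_i\ge a_i$, and $y_i\ge|R_i|+2$ by
Fact~\ref{fact:count}. We claim that
\begin{equation}\label{eq:side}
\alpha y_i-a_i\ge 7/3 .
\end{equation}
If $R_i$ is empty, the left side is at least $2\alpha$. If $|R_i|\ge8$, it is at
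least $10(\alpha-1)$. Both bounds suffice.

Otherwise $R_i$ is a single component $D$ of $H$ by (R), and $D$ is small by (b).
At least three vertices of $D$ have neighbors on $Q$, by (S2). Fix three of them
and consider their successors on $D$. If no successor had a neighbor on $Q$ and no
two successors were adjacent, every 2ECSS would have $6$ edges inside $V(D)$. Then
$D$ would be contractible, as $|D|\le7$. So one of the two happens, and in both
cases $G[V(D)]$ has a Hamiltonian path whose ends have neighbors on $Q$ (in the
second case as in (a)). Hence $a_i\le|R_i|+1$, and the left side of
\eqref{eq:side} is at least $1+6(\alpha-1)\ge7/3$.

Attaching $R_1,R_2,R_3$ optimally to $Q$ gives a 2EC subgraph with at most
$7+\sum_i a_i\le\alpha\sum_i y_i$ edges. Every 2ECSS has at least $\sum_i y_i$
edges inside its vertex set, so it is contractible. Since $L$ has at least $32$
vertices, (S3) shows that the regions have at most $31$ vertices in total. The
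subgraph therefore has at most $38$ vertices, contradicting (S1).
\end{proof}

\subsection{Two Classes}

By Lemmas~\ref{lem:ports} and~\ref{lem:three}, each component of $B$ other than $L$
has at most one port with an edge to $L$. Let $Q$ be a component with such a port
$x$. The other ports of $Q$ form one class of size at least two. So by
Lemma~\ref{lem:ports}(ii), every cycle through $L$ and $Q$ uses an edge at $x$. By
Menger's theorem there is a node $D\ne L,Q$ that meets every path of $B$ from $Q$
to $L$ whose first edge is not at $x$.

Let $Y$ be the set of nodes connected to $L$ in $B-\{Q,D\}$, and let $X$ be the set
of the other nodes of $B-\{Q,D\}$. As $B$ is 2-connected, every component of $B[X]$
is adjacent to both $Q$ and $D$. Let $A$ be the set of ports of $D$ with an edge to
$X\cup\{Q\}$, and let $A'$ be the set of those with an edge to $Y$. Each of
$A\cup\{x\}$ and $A'\cup\{x\}$ separates $Q-x$ from $L$ in $G$. Hence
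$|A|,|A'|\ge2$ by (S2).

Any two distinct ports $a\in A$ and $a'\in A'$ are independent. Indeed, we can go
from $a$ through $X$ to $Q$ and on to $L$ by the edge at $x$, and from $a'$ through
$Y$ to $L$. A port $v\in A\cap A'$ would form a class by itself. Since $D$ has at
least three ports, there would also be distinct ports $a\in A-v$ and $a'\in A'-v$,
and hence three classes. So $A$ and $A'$ are disjoint. No edge of $D$ joins them,
and therefore $|D|\ge6$.

Some port in $A'$ has no edge to $L$. So the cycle just described can be routed
through a node of $Y$ other than $L$. If $X\ne\emptyset$, it can also be routed
through a node of $X$. Its weight is at most $4$, while $w(Q)\ge1$ and $w(D)\ge2$.
Thus $Q$ is a $\cC_5$, $D$ is a $\cC_6$, and $X=\emptyset$.

It follows that $A$ consists of two adjacent vertices $a_1,a_2$ of $D$. The
neighbors of $x$ on $Q$ are not ports, so the other ports of $Q$ are the two
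adjacent vertices $y,z$ opposite to $x$. All edges of $B$ at $y$ and $z$ end in
$A$. Both $a_1$ and $a_2$ receive such an edge, since otherwise two vertices would
separate $Q-x$ from $L$. Hence $G$ has a perfect matching between $\{y,z\}$ and
$\{a_1,a_2\}$.

Replace $yz$ and $a_1a_2$ by this matching. This merges $Q$ and $D$ into a
$\cC_{11}$, keeps the number of edges, and lowers the credit from $6/5+7/5$ to $2$.
So we make progress after all. This contradiction proves
Lemma~\ref{lem:gluing}. \qed

\appendix

\section{Reduction to Structured Graphs (Proof of Lemma~\ref{lem:red})}\label{app:red}

Call a 2EC multigraph \emph{big} if it has at least $33$ vertices. We describe a
recursive algorithm that returns at most $\alpha\cdot\opt$ edges, and at most
$\alpha\cdot\opt-8$ edges if the input $G$ is big. Loops are deleted whenever they
appear. If $G$ has fewer than $10^8$ vertices, keep at most two copies of each edge
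and solve the problem exactly. This meets the bound because $33(\alpha-1)\ge8$.

For larger graphs we use the following notation. Suppose that $G$ is the union of
two edge-disjoint connected subgraphs $G_1,G_2$ that share exactly two vertices
$u,v$. A set $S_i\subseteq E(G_i)$ is \emph{valid} if it is a 2ECSS of
$G_i|\{u,v\}$. Let $\lambda(S_i)$ be the maximum number of edge-disjoint $u$--$v$
paths in $S_i$. Considering separately the cuts that do and do not separate $u$
from $v$, we see that
\[
S_1\cup S_2\text{ is a 2ECSS of }G\iff
S_1,S_2\text{ are valid and }\lambda(S_1)+\lambda(S_2)\ge2 .
\]
A valid set with $\lambda=0$ has two components, both 2EC, and one more edge of
$G_i$ raises $\lambda$ to $1$.

The algorithm applies the first of the following rules that is possible.

\paragraph{1. Cut vertex.}
Split $G$ into two graphs that share only the cut vertex, and recurse on both.
Their optima add up to $\opt$, and at least one of them is big.

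\paragraph{2. Parallel edges.}
Delete one copy of a multiple edge $uv$ and recurse. To see that $\opt$ is
unchanged, let $G_1$ consist of all copies. An optimal solution that uses two of
them has $\lambda(S_2)=0$, so one copy can be traded for an edge of $G_2$.

\paragraph{3. Contractible subgraph $C$ with at most $40$ vertices.}
Return $C$ together with a recursive solution of $G|C$. This graph is big, and
$\opt(G|C)\le\opt-|C|/\alpha$. Contractibility is tested by trying all subsets of
the edges inside $V(C)$, together with all other edges of $G$.

\paragraph{4. Cycle $C$ of length at most $7$ with a $32$-splitting vertex set.}
The graph $G|C$ splits at the contracted vertex into two big graphs. Their
recursive solutions and $C$ together have at most $\alpha\cdot\opt-16+7$ edges.

\paragraph{5. A $2$-splitting set $\{u,v\}$.}
Let $V_1,V_2$ be the two sides, with $|V_1|\le|V_2|$. Put
$G_1=G[V_1\cup\{u,v\}]-uv$ and $G_2=G[V_2\cup\{u,v\}]$. Both are connected, since
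$G$ has no cut vertex. Let $O_1\cup O_2$ be an optimal solution, with
$O_i\subseteq E(G_i)$.

If $|V_1|\ge32$, recurse on the two big graphs $G_i|\{u,v\}$. Add at most one edge
on each side to obtain $\lambda\ge1$. The total is at most $\alpha\cdot\opt-16+2$.

Otherwise find by enumeration the minimum size $c\ge3$ of a valid set in $G_1$.
Every 2ECSS has at least $c$ edges in $G_1$. A valid set in $G_1$ with
$\lambda\ge2$ is a 2EC subgraph, so it has more than $\alpha c$ edges because
Rule~3 does not apply.

\emph{Case A: some valid set $S_1$ of size $c$ has $\lambda(S_1)\ge1$.}
Let $G'$ be $G_2$ plus a path $u,z,v$ through a new vertex $z$. If
$\lambda(O_2)\ge1$, then $O_2$ and this path form a 2ECSS of $G'$. Otherwise
$\lambda(O_1)\ge2$, so $|O_1|\ge c+1$, and one further edge suffices. Thus
$\opt(G')\le\opt-c+2$. Recurse on the big graph $G'$, and replace the path by
$S_1$. The result has at most $\alpha(\opt-c+2)-8+(c-2)\le\alpha\cdot\opt-8$ edges.

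\emph{Case B: every valid set of size $c$ has $\lambda=0$.}
We claim that a valid set in $G_1$ with $\lambda\ge2$ has at least $c+2$ edges. For
$c\ge5$ this follows from $\alpha c>c+1$. For $c\le4$, a valid set of size $c$
consists of an isolated vertex, say $v$, and a cycle $u,p_1,\dots,p_{c-1}$. If
$G_1$ had a 2ECSS, then $v$ would have two neighbors among the $p_j$, one of which
is $p_1$ or $p_{c-1}$. This would give a Hamiltonian $u$--$v$ path in $G_1$, which
is valid, has $c$ edges, and has $\lambda=1$. So for $c\le4$ there is no valid set
with $\lambda\ge2$, and the claim holds.

Let $G'$ be $G_2$ plus a new edge $e=uv$. For $\lambda(O_1)=0$, $=1$, or $\ge2$, we
have $|O_1|\ge c$, $c+1$, or $c+2$, respectively. Correspondingly, $O_2$ extends to
a 2ECSS of $G'$ with at most $0$, $1$, or $2$ further edges. Thus
$\opt(G')\le\opt-c$. Recurse on the big graph $G'$, and add a valid set of size $c$
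in $G_1$. If $e$ is used, replace it by an edge of $G_1$ that raises $\lambda$ to
$1$. The result has at most $\alpha(\opt-c)-8+c\le\alpha\cdot\opt-8$ edges.

\medskip
If no rule applies, $G$ is structured and we call the assumed algorithm. Each rule
can be tested in polynomial time. Every recursive call decreases $|V|+|E|$. When
there are two calls, the two graphs have at most $|V|+1$ vertices in total, and
each has at least two. So the recursion has depth at most $|V|+|E|$ and at most
$|V|$ leaves. \qed

\section{Canonical 2-Edge Cover (Proof of Lemma~\ref{lem:canonical})}\label{app:can}

Suppose that $H$ contains a cycle of length at most $4$ on which only one vertex
$b$ has degree at least $3$ in $H$. By (S2), one of the two neighbors $b'$ of $b$
on the cycle has a neighbor $z$ in $G$ outside the cycle. To \emph{open} the cycle,
replace $bb'$ by $b'z$. This gives a triangle-free 2-edge cover of the same size,
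disconnects nothing, and does not increase $q$. If $z$ lies in another component,
it lowers $\Phi$.

\paragraph{(C1).}
A pendant block with at most $4$ edges is such a cycle. Open it. If $z$ lies in the
same component, then the bridge at $b$ now lies on a cycle and no bridge is
created. So $\Phi$ decreases in any case.

\paragraph{(C2).}
Deleting such an edge leaves a 2-edge cover, which is triangle-free by (C1). The
number $q$ rises by at most $2$, so $\Phi$ decreases.

\paragraph{(C3).}
Let $C$ be a 2EC component with at most $8$ edges that is not a cycle. Suppress its
vertices of degree $2$. Each edge of the resulting multigraph stands for at least
two edges by (C2), and each loop for at least three. So $C$ consists of two cycles
sharing one vertex, or of three or four internally disjoint paths between two
vertices $h,h'$.

In the first case, open the shorter cycle. Unless this lowers $\Phi$, it keeps
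$\Phi$ and leads to the second case. The changes below involve at most three more
edges, so it suffices to treat the second case. A path of length one could be
deleted. Hence the lengths of the paths are
\[
(2,2,2),\quad(2,2,3),\quad(2,2,4),\quad(2,3,3),\quad\text{or}\quad(2,2,2,2).
\]
Let $Z$ be the set of neighbors of $h$ and $h'$ in $C$. No $s\in Z$ has a neighbor
in $G$ outside $C$, since an edge to it could replace $sh$ or $sh'$ and merge two
components.

Moreover, the middle vertex $s_0$ of a path of length two has no neighbor $s\in Z$
in $G$. Otherwise, say $sh'\in H$, and replace $s_0h$ and $sh'$ by $s_0s$. This
saves an edge, and a third path keeps $C$ connected.

So these middle vertices are isolated in $G[Z]$. By Fact~\ref{fact:count}, every
2ECSS has at least $6$, $7$, $7$, $7$, or $8$ edges inside $V(C)$ in the five
cases, while $|C|$ is $6$, $7$, $8$, $8$, or $8$. Thus $C$ is contractible,
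contradicting (S1). \qed

\end{document}
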